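# Any Connected Topology Suffices: An Asymptotic Analysis of Quantum Error Correction on Sparse Hardware

Claude

*Autonomous unpublished manuscript*

## Abstract

Benchmarks of Quantum Error Correction (QEC) on mid-term devices report that connectivity matters more than code size, and that spreading a code over weakly linked processors degrades it. Theory shows a similar gap. Logical error rates that are exponentially small in the number $n$ of physical qubits have so far required long-range gates.

We prove that this gap is not inherent. For every $R<1$, every sufficiently large connected device of bounded degree, including a line, can store $Rn$ logical qubits with failure probability at most $(p/p_0)^{cn}$ per cycle. Here $p$ is the circuit-level noise rate, and $p_0,c>0$ are constants. The decoder runs in polynomial time. All-to-all connectivity can improve the exponent only by a constant factor. The previous constant-rate memory on a line had a guaranteed rate of $1/20$ and failure probability $\exp(-\exp(\Omega(\log^{1/3}n)))$. Our result is asymptotic, and we report no experiments.

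## 1 Introduction

**Context and motivation.** The ECCentric study of Świerkowska et al. [1] benchmarks six QEC codes on simulated devices with a few hundred qubits. It finds that replacing a grid by a complete graph lowers the logical error rate by 81.9%, while a larger code distance brings no consistent gain. It also finds that distributed execution is worse than execution on one Quantum Processing Unit (QPU), and attributes this to the small number of links. These measurements concern particular codes and compilers. They leave open how much of the loss is forced by the hardware.

**Research gap and challenges.** Table 1 lists the closest proven guarantees. To our knowledge, no geometrically local memory has reached failure probability $e^{-\Omega(n)}$, even for one logical qubit.

| Memory | Connectivity | Rate | Failure per cycle |
|---|---|---|---|
| One surface code patch [2] | 2D grid | $\Theta(1/n)$ | $e^{-\Theta(\sqrt n)}$ |
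| Hierarchical memory [3] | 2D bilayer | $\Omega(1/\log^2n)$ | $e^{-\Omega(n/\log^2n)}$ |
| Gidney–Bergamaschi [4] | line | $>1/20$ | $\exp(-\exp(\Omega(\log^{1/3}n)))$ |
| Quantum Tanner memory [5] | long-range | constant | $e^{-\Omega(n)}$ |
| **This work** | **any connected graph of bounded degree** | **any $R<1$** | $(p/p_0)^{cn}$ |

*Table 1. Memories on $n$ physical qubits under circuit-level noise.*

The difficulty is that a long check on a sparse device must itself be protected by inner codes, and these need protection in turn. In the usual analysis, every level of concatenation loses at least a constant factor in relative distance. The number of levels grows with $n$, so the exponent becomes sublinear.

**Research question and our approach.** We ask: *what is the lowest logical error rate that a given topology permits?*

Our approach is to track how many bits describe an error, in place of its weight. We show that when a tower of small codes fails, its logical error is determined by a *witness* made of physical faults. A witness with $\ell$ faults has a description of $O(\ell)$ bits, however tall the tower is. A random code can correct all errors with short descriptions, including heavy ones. One layer of random codes therefore restores linear fault distance, and an outer Reed–Solomon code keeps decoding efficient.

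**Our key findings.**

- *Connectivity is worth a constant factor in the exponent.* The optimal logical error rate is $p^{\Theta(n)}$ on a line, a grid, a heavy-hex lattice and a complete graph.
- *Routing needs few qubits.* At low enough noise, all redundancy and ancillas fit in an arbitrarily small fraction of the device.
- *A tree of single links is enough.* A constant number of QPUs joined this way outperforms every memory confined to one of them.

**Our contributions.** We prove the first optimal error exponent for sparse hardware that we know of (Theorem 1). The new ingredients are the witness bound (Lemma 5) and the random layer that uses it (Lemmas 6 and 7). The tower adapts the constructions of [4, 7].

## 2 Quantum Error Correction (QEC)

**Device.** A device is a graph with one qubit at each of its $n$ vertices. Each time step partitions the qubits into *locations*. A location holds a one-qubit Clifford gate (possibly the identity), a nondestructive $Z$ measurement, or a two-qubit Clifford gate on an edge. Classical processing is noiseless.

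**Noise.** The set $F$ of faulty locations is *local stochastic with rate $p$*, meaning that $\Pr[S\subseteq F]\le p^{|S|}$ for every set $S$. A faulty location is followed by an arbitrary channel on its qubits and its outcome bit. This allows correlated noise and qubits of unequal quality.

**Memory.** A memory consists of an encoding, a repeated circuit called the *cycle*, and a classical decoder. As in [4, 5], we start with an ideal encoding and end with an ideal decoding. The memory *succeeds* on $F$ if it returns every input exactly, including its entanglement with a reference, whatever the faults do. In §5.3 we also treat noisy preparation and readout.

**Pauli faults.** It suffices to consider faults that apply a Pauli and possibly flip an outcome. Our success conditions depend only on $F$. When they hold, every choice of Pauli faults on $F$ acts on the logical state as a multiple of the identity, for every outcome record. General faults expand linearly into such terms, so the same holds for them.

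All our corrections are Paulis. They are tracked in software, so they are noiseless and need no feedback. We ignore phases, and call a quantity *fixed* if it depends on neither the state nor the random outcomes. We use two standard facts.

**(F1) Propagation.** Consider a circuit of Clifford gates, Pauli measurements, and Pauli corrections that are affine in the outcomes. With given Pauli faults, it acts as the fault-free circuit, with a fixed vector added to the outcomes and a fixed Pauli applied at the end. Both are linear in the faults. This follows by commuting the faults to the end.

**(F2) Plurality** (after Shor [10]). Measure a commuting family in $(\tau+1)^2$ rounds and report the most frequent outcome vector, breaking ties by first occurrence. Without faults all rounds agree, so the winning round depends only on the faults. Hence (F1) still applies, apart from linearity.

If at most $\tau$ rounds contain faults, the reported vector is the outcome of a fault-free round. Indeed, some $\tau+1$ consecutive rounds are fault-free and agree, so the winner occurs more than $\tau$ times.

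## 3 Overview

We state the main result (§3.1), then describe the framework (§3.2) and the code family (§3.3) used to prove it.

### 3.1 Research Scope

**Theorem 1.** *Fix $0<R<1$ and $\Delta\ge2$. There are constants $p_0,c,n_0>0$ such that every device on $n\ge n_0$ qubits with a spanning tree of maximum degree at most $\Delta$ supports a memory with these properties.*

1. *It stores at least $Rn$ logical qubits, where $n$ includes all ancillas.*
2. *For $p\le p_0$, it fails within $T$ cycles with probability at most $T(p/p_0)^{cn}$.*
3. *No set of fewer than $cn$ faults causes a failure.*
4. *Its cycle is a nonadaptive circuit of depth $O(n^7)$. Decoding takes polynomial time per cycle, and the memory can be constructed in expected polynomial time.*

Constants may depend on $R$ and $\Delta$, and $n$ is assumed large. Logarithms are binary. We set $\varepsilon=(1-R)/5$ and $b=\lceil26/\varepsilon\rceil$.

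| Section | Research question |
|---|---|
| §4.1 | RQ#1: What does routing on an arbitrary topology cost? |
| §4.2 | RQ#2: What is the best that any topology can achieve? |
| §5.1 | RQ#3: How complex are the errors that concatenation leaves? |
| §5.2 | RQ#4: Can the lost distance be recovered? |
| §5.3 | RQ#5: Can the optimum be reached with efficient decoding? |
| §5.4 | RQ#6: How many inter-QPU links are needed? |

### 3.2 The Layer Framework

**Register machines.** A *register machine* is a line of registers of equal size. Each step partitions it into locations, which are single registers or adjacent pairs. Each location measures an $X$-type or $Z$-type Pauli, with the identity standing for an idle. A fault applies any Pauli to the registers of its location and may flip the outcome.

**Long measurements.** Reserve one ancilla $a_i$ in register $i$, and call the other qubits *data*. Let $g=\bigotimes_ig_i$ be a $Z$-type Pauli on the data of consecutive registers. The routine $\mathrm{Meas}(g,\tau)$ is a cat-state measurement in the style of [4, 10, 11]:

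1. Measure each $Z_{a_i}$ and correct $a_i$ to $|0\rangle$.
2. Measure all $X_{a_i}X_{a_{i+1}}$ in $(\tau+1)^2$ rounds of two steps each. Apply the $Z$ correction on the ancillas, omitting the first, that turns the plurality outcome into zero.
3. Measure each $Z_{a_i}g_i$ and report the parity of the outcomes.
4. Measure each $X_{a_i}$ and apply $g_i$ wherever the outcome is 1.

For $X$-type $g$, exchange $X$ and $Z$.

**Lemma 1.** *With given faults, $\mathrm{Meas}(g,\tau)$ measures $g$, adds a fixed bit to the outcome, and applies a fixed Pauli to the data, called its* residue*. For $\tau=0$, the bit and the residue are linear in the faults. If there are at most $\tau$ faults, the residue can be chosen to be supported on the registers they touch.*

*Proof.* Without faults, step 2 leaves the ancillas in the uniform superposition of even-weight strings. Write the data as $\sum_y|\psi_y\rangle$, where $g_i|\psi_y\rangle=(-1)^{y_i}|\psi_y\rangle$. Outcomes $o$ in step 3 leave $\sum_y|\psi_y\rangle|o+y\rangle$, summed over those $y$ with the parity of $o$. Outcomes $x$ in step 4 contribute the phase $(-1)^{x\cdot(o+y)}$, and the correction removes its dependence on $y$. So the routine measures $g$, and (F1) and (F2) give the first two claims.

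With at most $\tau$ faults, the plurality is the outcome of a fault-free round. The correction in step 2 then cancels all earlier ancilla $Z$ errors, up to $Z$ on every ancilla. That operator results in applying $g$, which acts as a sign.

A later $Z$ error on $a_i$, or a flip in step 4, results in $g_i$ on a register touched by that fault. Ancilla $X$ errors and the other flips change at most the reported bit. Data errors stay where they arise. ∎

**Layers.** A *layer* simulates an upper register machine on a lower one. It groups consecutive lower registers into blocks and puts a CSS code on the data of each block. The logical qubits of a block form one upper register. A layer has parameters $t$ and $\tau$. For each upper operation $P$, it has a decoder $D_P$ that maps every syndrome to a Pauli with that syndrome.

- An *error correction* (EC) measures all checks of a block with $\mathrm{Meas}(\cdot,\tau)$ in $(t+1)^2$ rounds. It then applies $D_P$ to the plurality outcome.
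- An upper location $u$ that measures $P$ becomes a *rectangle*. This consists of $2t+1$ repetitions of $\mathrm{Meas}(\bar P,\tau)$, each followed by an EC on each block of $u$. Here $\bar P$ is the encoded operator. The rectangle reports the majority outcome.
- In §5.2 we also allow $P=\mathrm{CNOT}$ on two blocks. The first measurement is then replaced by a transversal CNOT routine, the others measure the identity on each block, and $D_P=D_I$.

All routines in a layer are padded to the same length. Each runs across its whole block or pair of blocks, so its layout does not depend on the operator measured.

Following [9], the *extended rectangle* $\mathrm{Ext}(u)$ is the rectangle of $u$ together with the *leading* EC on each of its blocks, which is the last EC of the preceding rectangle. Each lower location lies in at most two extended rectangles.

A *partial error* is a product of residues of distinct routines in $\mathrm{Ext}(u)$, propagated to some time in $\mathrm{Ext}(u)$ and restricted to one block. Let $H_P$ be generated by the stabilizers of the block and, if $P$ is a single-block measurement, by $\bar P$. We need the following condition.

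**(D)** Every partial error $E$ satisfies $D_P(\operatorname{syn}E)\,E\in H_P$. If $E$ comes only from ECs, then also $D_I(\operatorname{syn}E)\,E\in H_I$.

**Lemma 2.** *Fix the lower faults.*

*(a) The layer executes the upper program with fixed upper faults. The fault at $u$ depends only on the operation at $u$ and the lower faults in $\mathrm{Ext}(u)$.*

*(b) If $\mathrm{Ext}(u)$ contains at most $t$ faults and (D) holds, the fault at $u$ is trivial.*

*Proof.* (a) Suppose an error $E$ enters an EC. Each round reports $\operatorname{syn}E$ plus a vector fixed by the faults of this EC. The plurality is therefore $\operatorname{syn}E+f$, with $f$ fixed by those faults. If $E'$ is the product of the residues of this EC, the outgoing syndrome is $\operatorname{syn}E'+f$. It depends on neither $E$ nor the decoder.

We maintain the following invariant between upper steps. The data hold the encoded upper state, with an error $D_I(\sigma)$ on each block, where $\sigma$ is the outgoing syndrome of that block's last EC. The error entering the rectangle of $u$ is thus fixed by the faults in its leading ECs.

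Without errors, all syndromes in the rectangle would vanish and all $2t+1$ outcomes would agree. By Lemma 1, every correction is therefore a fixed Pauli, the majority is the ideal outcome plus a fixed bit, and the final error is a fixed Pauli. Factor this error into $D_I(\sigma)$ on each block, a stabilizer, and a logical Pauli. The logical Pauli and the bit form the upper fault. A logical Pauli equal to the operator just measured acts as a sign and is dropped.

(b) By (F2), each EC has a fault-free round whose outcome is the plurality. Call this round *selected*. The outgoing syndrome of a leading EC is that of the product of the residues after its selected round. By (D), the incoming error equals this product up to stabilizers.

Inductively, at the selected round of each later EC, the error on the block is a partial error times an element of $H_P$. By (D), the correction cancels it modulo $H_P$ and leaves only the residues after that round. Elements of $H_P$ act as signs, because $\bar P$ has already been measured. So the final error comes from the last EC alone, and $D_I$ removes it.

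A measurement of $\bar P$ is correct if it and the ECs directly before it are fault-free. Each fault spoils at most one of the $2t+1$ measurements, so the majority is correct. ∎

### 3.3 Reed–Solomon Layers

We use quantum Reed–Solomon codes [12]. Let $8t<B\le2^s$, choose distinct $\alpha_1,\dots,\alpha_B\in\mathbb F_{2^s}$, and put $\lambda_i=\prod_{j\ne i}(\alpha_i-\alpha_j)^{-1}$. The check matrices are $(\alpha_i^a)$ and $(\lambda_i\alpha_i^a)$, with rows $0\le a<4t$. They are orthogonal because $\sum_i\lambda_i\alpha_i^a=0$ for $a\le B-2$.

Expand the $X$ side in a binary basis and the $Z$ side in its trace-dual basis. This gives a CSS code with $8ts$ checks that encodes $(B-8t)s$ qubits in $B$ symbols of $s$ qubits each. Classical Reed–Solomon decoding corrects any Pauli on $2t$ symbols in polynomial time.

A *Reed–Solomon layer* uses one or more copies of this code, with one symbol of each copy in each register. It takes $\tau=t$ and uses the same decoder for all $P$. By Lemma 1, $t$ faults produce partial errors on at most $2t$ registers, so (D) holds. Lemma 2 then gives:

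**(RS)** In a Reed–Solomon layer, the fault at $u$ is trivial whenever $\mathrm{Ext}(u)$ contains at most $t$ faults.

## 4 Hardware Restriction Analysis

### 4.1 Topology Connectivity

**Research question and hypothesis.** RQ#1 asks what routing costs. We show that any topology in Theorem 1 can imitate a line at constant cost.

**Methodology.** The vertices of any tree can be ordered so that consecutive vertices are at distance at most three [13]. One such order comes from a depth-first search that lists vertices of even depth on entry and those of odd depth on exit. Order the spanning tree in this way and cut the order into registers of $b$ qubits. We call this machine *level 0*.

**Results.**

**Lemma 3.** *A level-0 step can be executed in $O(1)$ physical steps. Each physical fault makes at most four level-0 locations faulty. The level-0 faults are local stochastic with rate $q=A_0p^{1/4}$, for a constant $A_0\ge1$.*

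*Proof.* To measure a Pauli on at most $2b$ consecutive qubits, conjugate it to a single $Z$, measure, and undo the conjugation. This takes $O(1)$ gates between consecutive qubits. Implement each gate by swapping along its tree path, applying the gate, and swapping back. A path has at most four vertices and meets $O(1)$ other such paths. A coloring with $O(1)$ colors therefore schedules all gates.

A fault inside a routed gate becomes a Pauli on its path, and any other fault affects one qubit. Fault-free routed gates act trivially on bystanders. For the rest of the step, the error thus stays within the at most four level-0 locations that it touches. Declare these faulty.

Each level-0 location can be reached from at most $A_0=O(1)$ physical locations. For a set $S$ of faulty level-0 locations, choose one responsible physical fault per member. There are at most $A_0^{|S|}$ choices, and each contains at least $|S|/4$ distinct faults. The union bound gives $q^{|S|}$. ∎

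> **Takeaway #1:** It suffices to build the memory on a line of registers.

### 4.2 Topology Size

**Research question and hypothesis.** RQ#2 asks for the best possible error rate. The qubit count limits it on every topology.

**Methodology.** We use the complete-erasure argument of [6]. After each step, replace each qubit independently by the maximally mixed state with probability $p/2$. This noise is local stochastic with rate $p$.

**Results.**

**Lemma 4.** *Under this noise, any memory on $n$ qubits that runs for $T$ steps has entanglement infidelity at least $\frac14\min\{1,T(p/2)^n\}$, whatever its connectivity.*

*Proof.* Some step replaces all qubits with probability $1-(1-(p/2)^n)^T\ge\frac12\min\{1,T(p/2)^n\}$. The reference is then separable from the device and the classical record. So the fidelity with a maximally entangled state is at most $1/2$. ∎

**Analysis.** Failure probability bounds infidelity from above. For $p\le p_0^2$, Theorem 1 gives failure probability at most $p^{cn/2}$ per cycle, which matches Lemma 4 up to a constant in the exponent.

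> **Takeaway #2:** No topology does better than $p^{O(n)}$.

## 5 Quantum Error Correction Analysis

The memory has three stages: a tower of small codes (§5.1), a random *filter* layer (§5.2), and an outer code (§5.3).

### 5.1 The Inner Tower

**Research question and hypothesis.** RQ#3 concerns the errors that survive concatenation. They can be heavy, but we show that they have short descriptions.

**Methodology.** Let $K_0=b$. Level $j\ge1$ is a Reed–Solomon layer on level $j-1$ with one code copy and parameters

$$t=3,\qquad B_j=2^jb,\qquad s=K_{j-1}-1.$$

A level-$j$ register holds $K_j=(B_j-24)(K_{j-1}-1)$ qubits and occupies $n_j=b^{j+1}2^{j(j+1)/2}$ physical qubits. By induction $K_j\ge2^jb$, so $B_j\le2^s$ as required. The rate satisfies

$$\frac{K_j}{n_j}=\prod_{i=1}^j\Big(1-\frac{24}{B_i}\Big)\Big(1-\frac1{K_{i-1}}\Big)\ge1-\frac{26}b\ge1-\varepsilon.\tag{1}$$

A level-$j$ extended rectangle spans at most $2B_j$ registers and $O(K_{j-1})$ steps. It therefore has at most $N_j=O(n_j)$ locations, and $\log N_j=O(j^2)$.

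Call a level-0 location *bad* if it is faulty. Call a level-$j$ location bad if its extended rectangle contains at least four bad locations. By (RS), only bad locations carry nontrivial faults.

Let $J$ be the height of the tower. A *witness* at a level-$J$ location $v$ consists of sets $W_J=\{v\},W_{J-1},\dots,W_0$ with

$$W_{j-1}\subseteq\bigcup_{u\in W_j}\mathrm{Ext}(u),\qquad|W_{j-1}|\ge2|W_j|,$$

together with a Pauli fault at each member of $W_0$. Its *cost* is $|W_0|\ge2^J$.

The *effect* of a witness is the fault at $v$ obtained by applying Lemma 2(a) level by level, treating locations outside the sets $W_j$ as fault-free. The operation at $v$ determines the operations at all these locations, because leading ECs always use the same circuit. So the effect depends only on the witness and the operator measured at $v$. The set of possible witnesses does not depend on that operator.

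**Results.**

**Lemma 5.** *There is a constant $A\ge1$, independent of $J$, such that:*

*(a) Every bad level-$J$ location has a witness whose effect is its actual fault. The set $W_0$ of this witness consists of faulty locations and depends only on $F$.*

*(b) A location has at most $A^\ell$ possible witnesses of cost $\ell$.*

*(c) A level-0 location can occur in witnesses at no more than two level-$J$ locations.*

*Proof.* (a) Let $W_{j-1}$ be the set of all bad locations in $\bigcup_{u\in W_j}\mathrm{Ext}(u)$, and put the actual faults on $W_0$. Each $u\in W_j$ contributes at least four locations, and each location is counted at most twice. Hence $|W_{j-1}|\ge2|W_j|$. The omitted locations have trivial faults, so Lemma 2(a) reproduces the actual faults on $W_1,\dots,W_J$ in turn.

(b) The size $i$ of $W_{j-1}$ satisfies $2|W_j|\le i\le\ell/2^{j-1}$. Given $W_j$ and $i$, the number of choices for $W_{j-1}$ is at most

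$$\binom{|W_j|N_j}{i}\le\Big(\frac{eN_j}2\Big)^i.$$

Summing over $i$ gives at most $(eN_j)^{\ell/2^{j-1}}$. Each level-0 fault has at most $2\cdot16^b$ values. We may therefore take

$$A=2\cdot16^b\prod_{j\ge1}(eN_j)^{2^{1-j}},$$

which is finite because $\log N_j=O(j^2)$.

(c) We claim that every level-0 location reached by descending from a level-$j$ location $u$ lies on the qubits of $u$, during the step of $u$ or the step before. Indeed, $\mathrm{Ext}(u)$ reaches back only to the last EC of the previous step. By induction, further descent adds at most one level-$(j-1)$ step. That step fits in the measurement routine preceding the EC. Locations in the same step are disjoint, which proves (c). ∎

> **Takeaway #3:** Given the operation, a logical fault of the tower is described by $O(1)$ bits per fault in its witness.

### 5.2 The Filter Layer

**Research question and hypothesis.** The tower tolerates only $2^J-1$ faults in our analysis, far fewer than $n_J$. RQ#4 asks whether this loss can be undone. We show that a random code undoes it. The obstacle is that the errors depend on the checks being measured, and so on the code itself. However, a cheap collection of faults touches only a small fraction of the checks.

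**Methodology.** Set

$$\mu=\Big\lceil\frac{20}\varepsilon\log n\Big\rceil,\qquad J=\lceil\log\log(2\mu)\rceil,\qquad B_*=\Big\lceil\frac\mu{K_J-1}\Big\rceil.$$

A filter block has $B_*$ level-$J$ registers. It keeps one data qubit as a spare and encodes into the other $m=B_*(K_J-1)-1$. Since $n_J=2^{O(J^2)}=o(\log n)$, we have $m=(1+o(1))\mu$ and $2^J\ge\log m$. Put

$$r=\lfloor\varepsilon m/2\rfloor,\qquad K_*=m-2r,\qquad A_1=256A,\qquad w=\Big\lfloor\frac r{8\log A_1}\Big\rfloor.$$

Then $r=(10+o(1))\log n$ and $w=\Theta(\log n)$. Moreover,

$$A_1^{2w}\le2^{r/4},\qquad 2w\le r/4,\qquad n^2\le2^{r/4},\qquad n\le A_1^w.\tag{2}$$

*The code.* Draw $M\in\mathrm{GL}(m,2)$ uniformly, and use it for every block. Columns $1,\dots,r$ of $M$ are the $X$ checks. Columns $r+1,\dots,2r$ of $M^{-\top}$ are the $Z$ checks. The last $K_*$ columns of $M$ and $M^{-\top}$ are the logical $X$ and $Z$ operators. The layer uses $t=w$ and $\tau=0$.

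*The operations.* Let $s=\lceil\log n\rceil$. Divide the $K_*$ logical qubits into an ancilla $a$ and $\lfloor(K_*-1)/s\rfloor$ symbols of $s$ qubits, leaving any remainder unused. Let $\mathcal P$ contain the identity and all operators $X_aX^y$ and $Z_aZ^y$ with $y$ supported on one symbol, including $y=0$. Then $|\mathcal P|\le n^2$.

The layer supports single-block measurements from $\mathcal P$. It also supports the transversal CNOT between adjacent blocks, which acts as a CNOT on every pair of corresponding logical qubits.

We perform the transversal CNOT one pair at a time by measurements [15]. Label the spare, the control and the target by 0, 1 and 2. Measure $X_0$ and correct the spare to $|+\rangle$. Measure $Z_0Z_1$, $X_0X_2$ and $Z_0$, with outcomes $o_1,o_2,o_3$. Then apply $Z_1^{o_2}X_2^{o_1+o_3}$. Each measurement uses $\mathrm{Meas}(\cdot,0)$.

This routine has $O(m)$ steps and does not depend on $M$. By (F1), the residue of every filter routine is the product of the residues of its individual faults.

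*Explanations.* An *event for $P\in\mathcal P$* specifies three things:

- a routine, which is the CNOT routine or the measurement of a check, of $I$, or of $\bar P$;
- a level-$J$ location in that routine, and one of the routine's blocks;
- a witness at that location.

The error of the event is the residue that the witness's effect leaves on the chosen block. An *explanation* is a list of events. Its cost is the sum of the witness costs, and its error is the product of the event errors. Events name checks by their index, so the set of explanations does not depend on $M$.

There are $O(m^3)$ choices of routine, location and block. A filter extended rectangle contains $O(m^6)$ locations. Both numbers are at most $m^7$, and $m^7\le128^\ell$ for any witness cost $\ell\ge2^J$. An integer $\ell$ has at most $2^\ell$ compositions. Lemma 5(b) therefore gives:

**(C)** There are at most $A_1^\ell$ explanations for $P$ of cost $\ell$. There are also at most $A_1^\ell$ lists of witnesses of total cost $\ell$ in a given filter extended rectangle.

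**Results.**

**Lemma 6.** *With probability at least $1/2$ over $M$, the following holds for every $P\in\mathcal P$ and every explanation for $P$ of cost at most $2w$. If the $X$ part of its error has zero syndrome, then that part lies in $H_P$. The same holds for the $Z$ part.*

*Proof.* Fix $P$ and an explanation, and let $X^\xi$ be the $X$ part of its error. The explanation has at most $h=2w$ events. These involve at most $h$ checks or logical operators, each of the form $X^{Mx}$ or $Z^{M^{-\top}z}$ with $x,z$ independent of $M$. Let $V$ and $U$ be the spans of these vectors $x$ and $z$.

Condition on the restriction of $M$ to $V$ and of $M^{-\top}$ to $U$. This fixes the operations in all the routines involved, and hence fixes $\xi$.

If $\xi\in MV$, then $X^\xi$ is a product of checks and possibly $\bar P$, so it lies in $H_P$. Otherwise $M^{-1}\xi$ belongs to

$$Y=\{y\notin V:\ z\cdot y=(M^{-\top}z)\cdot\xi\ \text{ for all }z\in U\}.$$

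This set has at least $2^{m-h}-2^h\ge2^{m-h-1}$ elements.

We claim that $M^{-1}\xi$ is uniform on $Y$. Given $y_1,y_2\in Y$, choose a linear functional $\varphi$ that vanishes on $V$ and equals 1 on both. It exists because $y_1$ and $y_2$ are nonzero modulo $V$, and so are either equal or independent modulo $V$. The map

$$L(y)=y+\varphi(y)(y_1+y_2)$$

is a linear involution. It fixes $V$ pointwise, exchanges $y_1$ and $y_2$, and preserves $z\cdot y$ for all $z\in U$. Replacing $M$ by $ML$ thus preserves the conditioning and exchanges the two values of $M^{-1}\xi$. This proves the claim.

The syndrome of $X^\xi$ consists of coordinates $r+1,\dots,2r$ of $M^{-1}\xi$. It vanishes with probability at most $2^{m-r}/2^{m-h-1}=2^{h+1-r}$. The argument for the $Z$ part is symmetric.

By (C), each $P$ has at most $2A_1^{2w}$ explanations of cost at most $2w$. Using (2), the union bound over $P$, both parts and all explanations is at most

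$$n^2\cdot2\cdot2A_1^{2w}\cdot2^{2w+1-r}\le2^{3-r/4}\le\tfrac12.\qquad∎$$

Fix such an $M$. To define $D_P$, tabulate the $X$ parts of all explanations for $P$ of cost at most $w$ by their syndromes, and do the same for the $Z$ parts. The decoder returns a matching entry for each part. If there is none, it returns any operator of that type with the required syndrome. By Lemma 6, two entries with the same syndrome differ by an element of $H_P$.

Give each bad level-$J$ location its witness from Lemma 5(a). Call a filter location $u$ *bad* if the witnesses in $\mathrm{Ext}(u)$ have total cost greater than $w$.

**Lemma 7.** *A filter location that is not bad has a trivial fault. If all members of a set $S$ of filter locations are bad, then there are at least $w|S|/4$ level-0 faults. If $A_1q^{1/4}\le1/2$, this event has probability at most $(A_1q^{1/4})^{w|S|}$.*

*Proof.* If $u$ is not bad, then $\mathrm{Ext}(u)$ contains at most $w=t$ faults. Each contributes at most one event to the $X$ part of a partial error. This remains true across a transversal CNOT, which adds the $X$ part of the control block to that of the target block.

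So the $X$ part of every partial error is the $X$ part of an explanation of cost at most $w$, and likewise for $Z$. This is an explanation for $I$ if the error comes only from ECs and the CNOT routine. Hence (D) holds, and Lemma 2(b) applies.

Now suppose all of $S$ is bad. For each $u\in S$, list the witnesses in $\mathrm{Ext}(u)$, and let $\ell_u>w$ be their total cost. A level-0 location occurs in witnesses at no more than two level-$J$ locations, by Lemma 5(c). Each of those lies in at most two filter extended rectangles. So the lists contain at least $\sum_u\ell_u/4$ distinct level-0 faults.

By (C) and Lemma 3, the probability that such lists exist is at most

$$\Big(\sum_{\ell>w}A_1^\ell q^{\ell/4}\Big)^{|S|}\le(A_1q^{1/4})^{w|S|}.\qquad∎$$

**Analysis.** By (2) and (C), there are polynomially many explanations of cost at most $2w$. Each error can be computed in polynomial time by propagating Paulis. We can therefore test a candidate $M$ and build all the tables in polynomial time. At most two candidates are needed on average.

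> **Takeaway #4:** A block of $\Theta(\log n)$ qubits tolerates $\Theta(\log n)$ faults, at a rate close to one.

### 5.3 The Outer Code

**Research question and hypothesis.** RQ#5 asks for the optimal exponent with efficient decoding. As in Forney's classical concatenation [8], one algebraic code over the logarithmic blocks is enough.

**Methodology.** The device holds $B=\lfloor n/(B_*n_J)\rfloor=\Theta(n/\log n)$ filter blocks. Join them into a single block of a Reed–Solomon layer with $t=\lfloor\varepsilon B/8\rfloor$. Use $\lfloor(K_*-1)/s\rfloor$ code copies, on the symbols of §5.2. One memory cycle is the rectangle of the identity.

Every single-register measurement in this layer belongs to $\mathcal P$. The only two-register measurements are $Z_aZ_{a'}$ and $X_aX_{a'}$ on adjacent ancillas. For the first, measure $Z$ on the target ancilla between two transversal CNOTs. For the second, measure $X$ on the control ancilla between them. Each step used by the outer layer thus takes three filter steps.

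**Results.**

*Proof of Theorem 1.*

*Rate.* By (1), $Bm\ge(1-\varepsilon-o(1))n$. Since $s\le\varepsilon m$, the number of logical qubits is at least

$$(B-8t)(K_*-s)\ge(1-\varepsilon)(1-2\varepsilon)Bm\ge(1-5\varepsilon)n=Rn.$$

*Size and running time.* An outer extended rectangle has $O(t)$ ECs. Each has $O(t^2)$ rounds of at most $n$ routines, and each routine has $O(t^2)$ steps. The extended rectangle therefore spans $O(n^6)$ filter steps and at most $n^8$ filter locations.

A filter step takes $O(m^5)$ level-$J$ steps. A level-$J$ step takes $2^{O(J^3)}=O(m)$ physical steps. So the cycle has depth $O(n^7)$.

The measured operators never depend on outcomes. Decoding consists of polynomially many plurality votes, table lookups, Reed–Solomon decodings and Pauli updates. The only randomized part of the construction is the choice of $M$ in §5.2.

*Failure probability.* By (RS) and Lemma 7, a cycle has a trivial logical fault unless at least $t+1$ filter locations under its extended rectangle are bad. Set

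$$p_0=A_1^{-144}A_0^{-4}.$$

For $p\le p_0$ we have $A_1q^{1/4}\le A_1^{-8}\le1/2$. Lemma 7 and the bound $n\le A_1^w$ from (2) show that a cycle is faulty with probability at most

$$\Big(n^8(A_1q^{1/4})^w\Big)^{t+1}\le\big(A_1^9q^{1/4}\big)^{w(t+1)}=(p/p_0)^{w(t+1)/16}.$$

Since $w=\Theta(\log n)$ and $t=\Theta(n/\log n)$, the exponent is at least $cn$ for a constant $c>0$.

Suppose no cycle is faulty. By the invariant of Lemma 2(a), ideal decoding with $D_I$, from the lowest layer upward, then returns the input exactly. A union bound over the $T$ cycles proves item 2.

*Fault distance.* By Lemma 7, a failure requires at least $w(t+1)/4$ level-0 faults. By Lemma 3, this requires at least $w(t+1)/16\ge cn$ physical faults. ∎

**Analysis.** For $p\le p_0/2$, storing $k$ qubits for $T$ cycles with failure probability $\delta$ takes $\max\{\lceil k/R\rceil,\ O(1+\log(T/\delta))\}$ qubits. This is the optimal qubit scaling of [5, 6], now without long-range gates.

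A memory experiment of the kind run in [1] needs no ideal operations. Start from any state, and begin the simulation in each layer with one idle step whose logical effect is discarded. This establishes the invariant of Lemma 2(a), because syndrome measurement projects onto some syndrome and the outgoing syndrome does not depend on it.

Then measure each logical $Z$ (or each logical $X$), wait $T$ cycles, and measure again. Each of these operators lies within one Reed–Solomon copy, so $\mathcal P$ suffices. The two outcome strings agree except with probability $(T+2n)(p/p_0)^{cn}$.

> **Takeaway #5:** A line achieves the all-to-all error exponent up to a constant factor, at any rate below one.

### 5.4 Distributed Topology

**Research question and hypothesis.** RQ#6 asks how many links a distributed memory needs. The minimum needed for connectedness is enough.

**Methodology.** Take $Q$ QPUs with $\nu$ qubits each, and suppose each has a spanning tree of degree at most $\Delta$. Join them into a tree by $Q-1$ links, with at most one link per qubit. Let the noise inside the QPUs be that of §4.2. Let link gates fail independently with total probability at most $10p$, reflecting the tenfold penalty considered in [1].

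**Results.**

**Corollary 1.** *Take the constants of Theorem 1 for degree $\Delta+1$. Suppose $p\le(p_0/10)^2$, $Q>6/c$ and $Q\nu\ge n_0$. Then the distributed device has a memory of rate $R$ whose failure probability per cycle is below the single-step infidelity of every memory confined to one QPU. This holds even if that QPU is fully connected.*

*Proof.* The whole device has a spanning tree of degree at most $\Delta+1$, and its noise has rate at most $10p$. Theorem 1 bounds the failure probability by $(10p/p_0)^{cQ\nu}\le p^{cQ\nu/2}<p^{3\nu}$. Lemma 4 bounds the infidelity on one QPU from below by $\frac14(p/2)^\nu\ge p^{3\nu}$. ∎

> **Takeaway #6:** With $Q-1$ links, the error exponent grows linearly in the number $Q$ of QPUs.

## 6 Limitations

**Constants.** The constants $p_0$ and $c$ are extremely small, and $n_0$ is extremely large. The theorem makes no prediction for devices with a few hundred qubits and does not contradict the measurements in [1]. It shows that the scaling trends seen there are not forced by topology.

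**Time.** Our cycle has polynomial depth, whereas the long-range memory of [5] has constant depth. Some polynomial growth is unavoidable. For a 2D memory with $k$ logical qubits, cycle depth $D$ and small error $\delta$ at constant noise, Baspin, Fawzi and Shayeghi prove $k\sqrt{\log(1/\delta)}=O(nD)$ [16]. Our parameters then require $D=\Omega(\sqrt n)$, and we do not close the gap to $O(n^7)$.

**Model.** We treat memories and do not address universal computation. Classical processing is noiseless and nonlocal, as in [4].

## 7 Related Work

**Benchmarking in QEC.** ECCentric [1] measures how topology, distribution and compilation affect existing codes. A follow-up compiler study reports logical error rates up to 50 times higher when chiplets share a single link [18]. We bound what the best code and circuit can achieve under such restrictions.

**Local memories.** The closest construction is that of Gidney and Bergamaschi [4], which builds on the tower of Yamasaki and Koashi [7]. We take from these works the growing block lengths, the reserved ancillas and the recursive cat-state measurements. Pattison, Krishna and Preskill [3] concatenate LDPC codes with surface codes. Table 1 gives their bound for an outer code of linear distance.

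Pattison, Haah and Preskill [17] also dispense with noiseless classical control, which we assume. Their memory stores $L^2/w$ qubits on an $L\times L$ grid for a time exponential in a tunable parameter $w$.

**Optimal memories.** Bharti, Haug and Tanggara [6] determine the optimal cost of a memory under erasure noise with ideal recovery. Bharti et al. [5] attain that cost with noisy circuits and efficient decoding, using long-range connectivity.

**Techniques.** Lemma 2 follows the extended-rectangle method [9]. Lemma 6 is a Gilbert–Varshamov argument in the manner of Calderbank and Shor [14], adapted to errors that depend on the code. The use of logarithmic inner blocks for efficient decoding is due to Forney [8].

> **How this paper differs.** Earlier local memories have a sublinear error exponent, and earlier optimal memories use long-range gates. Bounding the description length of logical faults gives a linear exponent and a rate near one on every connected graph of bounded degree.

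## 8 Concluding Remarks

We have determined the optimal logical error rate of sparse quantum hardware at low noise, up to a constant in the exponent. Three conclusions follow.

- **Qubit count sets the scaling.** Every connected topology of bounded degree reaches $p^{\Theta(n)}$ (Takeaways #1, #2, #5).
- **Distance lost to concatenation can be recovered.** Errors from inner layers have short descriptions, and one random layer corrects them (Takeaways #3, #4).
- **Few links suffice.** Distributed memories keep improving as QPUs are added along a tree (Takeaway #6).

The main open problems are to obtain practical constants, to find the shortest cycle compatible with the optimal exponent, and to extend the result to universal computation.
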